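\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\Ogl}{\mathbf{O}_{\mathrm{gl}}}
\newcommand{\OM}{\mathbf{O}_M}
\newcommand{\et}{\widetilde{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
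\newcommand{\Z}{\mathbb{Z}}

\title{A Comparison of Orbit Categories\\ beyond Compact Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Körschgen proved that Schwede's global orbit category is Dwyer-Kan equivalent
to the orbit category of Gepner and Henriques when the isotropy groups are
compact Lie groups. We prove this for all compact Hausdorff groups, and we
determine exactly how far compactness can be relaxed. For a subgroup-closed
family of locally compact groups that occur as closed subgroups of a linear
isometries monoid, the two homotopy theories of orbispaces are equivalent if
and only if all the groups are periodic or all are totally disconnected. The
restriction disappears if the monoid may be changed: for an arbitrary set of
Hausdorff topological groups, we construct a monoid for which the comparison
holds.

We also show that homotopy quotient and strict quotient agree for every free
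action of a compact group on a compactly generated Hausdorff space. An example
shows that this fails for weak Hausdorff spaces, even for the group of order
two.
\end{abstract}

\tableofcontents

\section{Introduction}

An orbispace is a presheaf of spaces on an \emph{orbit category}, whose objects
are the permitted isotropy groups. Two orbit categories are in common use.

Gepner and Henriques~\cite{GH} build a category $\Orb$ from spaces of
homomorphisms, and relate its presheaves to topological stacks. Their
definition makes sense for any set of topological groups. Schwede~\cite{Sch}
uses a category $\Ogl$ of orbits of the monoid $\cL$ of linear isometric
self-embeddings of $\R^\infty$. He admits only compact Lie groups as objects,
although he points out that $\cL$ has other compact subgroups.

For compact Lie groups, Körschgen~\cite{K1} showed that the two categories are
Dwyer-Kan equivalent, by means of a zig-zag whose idea he attributes to
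Nikolaus. The later comparisons of models that we know of, such
as~\cite{Le,LNP,BL}, also concern compact Lie groups or finite groups.
Körschgen's proof relies on three properties of Lie groups: conjugacy classes
of homomorphisms between compact Lie groups are open, the unit is a
non-degenerate base point, and free actions on compact Hausdorff spaces have
local sections. All three fail for the $p$-adic integers.

In this paper we replace conjugacy classes by characters. This gives a
necessary and sufficient condition for the zig-zag to be an equivalence. It
holds for all compact groups and for many non-compact ones, but not for all.

\subsection{Results}

Compact and locally compact groups are assumed to be Hausdorff. We call a
locally compact group \emph{admissible} if its identity component is compact.
By van Dantzig's theorem, this is equivalent to the existence of a compact open
subgroup. We call it \emph{periodic} if each of its elements lies in a compact
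subgroup.

For an infinite cardinal $\kappa$, let $\cL$ be the monoid of linear isometric
self-embeddings of $\bigoplus_\kappa\R$. The admissible groups are precisely
the locally compact groups that occur as closed subgroups of such a monoid
(Proposition~\ref{prop:subgroups}). Let $\cF$ be a set of admissible groups.
We take $\kappa$ large enough and embed each $G\in\cF$ into $\cL$ by means of a
\emph{complete universe} (Definition~\ref{def:universe}). There are then
topological categories with object set $\cF$ and
\[
  \Ogl(H,G)=(\cL/G)^H,\qquad \Orb(H,G)=\map(H,G)\times_G EG,
\]
and Körschgen's construction connects them by functors
\begin{equation}\label{eq:zigzag}
  \Orb\xleftarrow{\ l\ }\Orb'\xrightarrow{\ k\ }\Ogl
\end{equation}
which are the identity on objects.

\begin{mainthm}\label{thm:A}
For every set $\cF$ of compact groups, $l$ and $k$ are Dwyer-Kan equivalences.
If the groups are metrizable, one may take $\kappa=\aleph_0$, so that $\cL$ is
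Schwede's monoid.
\end{mainthm}

The main theorem of~\cite{K1} is the case of compact Lie groups. As in that
case, \cite[Lemma~A.6]{GH} or \cite[Theorem~3.5]{K2} yields a zig-zag of
Quillen equivalences between the projective model categories of enriched
presheaves.

One might hope that the comparison holds whenever both sides are defined. It
does not, and its exact range is as follows.

\begin{mainthm}\label{thm:B}
Let $\cF$ be a set of admissible groups which contains an isomorphic copy of
every closed subgroup of each of its members. The following are equivalent.
\begin{enumerate}
\item The functors $l$ and $k$ are Dwyer-Kan equivalences.
\item There is some equivalence between the $\infty$-categories of presheaves
  of spaces on $\Orb$ and on $\Ogl$.
\item All groups in $\cF$ are periodic, or all groups in $\cF$ are totally
  disconnected.
\end{enumerate}
\end{mainthm}

For instance, the comparison holds for discrete groups and $p$-adic Lie groups
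taken together, but not for a family containing both $\Z$ and $U(1)$. Both
theorems rest on a criterion for a single pair of groups. A \emph{local
character} of $G$ is the character of a finite-dimensional orthogonal
representation of an open subgroup, extended by zero to $G$.

\begin{mainthm}\label{thm:C}
Let $H,G$ be admissible. The map $k_{H,G}$ is always a weak equivalence. The
map $l_{H,G}$ is a weak equivalence if and only if, for every local character
$\chi$ of $G$, the function $\chi\circ\alpha$ depends only on the path
component of $\alpha\in\map(H,G)$.
\end{mainthm}

Finally, all restrictions on the groups can be dropped if $\cL$ is replaced.

\begin{mainthm}\label{thm:D}
For every set $\cF$ of Hausdorff topological groups, given their compactly
generated topologies, there is a topological monoid $M$ containing them as
closed subgroups such that~\eqref{eq:zigzag}, formed with $M$ in place of
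$\cL$, consists of homotopy equivalences on all mapping spaces.
\end{mainthm}

The closest earlier result is the theorem of Gepner and Henriques
\cite[Subsection~1.3]{GH} that the subcategory of $\Orb$ defined by closed
embeddings is equivalent to an orbit category of a topological group.
Theorem~\ref{thm:D} covers all homomorphisms.

All of these statements concern orbit categories and their presheaves. We do
not construct model structures on $\cL$-spaces or orthogonal spaces.

\subsection{Organization of the Paper}

Section~\ref{sec:mapping} recalls the zig-zag, introduces complete universes
for admissible groups, and proves Theorem~\ref{thm:C}. In
Section~\ref{sec:range}, we first verify the criterion in the positive cases.
We then separate the two homotopy theories in the remaining cases, which
completes Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{sec:general}
treats monomorphism variants and proves Theorem~\ref{thm:D}.

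The appendix, which is independent of the other sections, contains the facts
about homotopy quotients that we need. Corollary~\ref{cor:borel} extends
Körschgen's theorem on free actions from compact Lie groups to all compact
groups. He leaves open whether the Hausdorff hypothesis of that theorem can be
removed \cite[Subsection~A.4]{K1}. Proposition~\ref{prop:counter} shows that it
cannot.

\section{The Mapping Spaces}\label{sec:mapping}

A \emph{space} is a $k$-space: a subset is closed if its preimage under every
map from a compact Hausdorff space is closed. Products, subspaces and mapping
spaces are formed in this cartesian closed category. Orbit spaces carry the
ordinary quotient topology. We impose no separation axiom, since orbit spaces
of non-compact groups need not satisfy one. If the groups are compact, all
mapping spaces in~\eqref{eq:zigzag} are Hausdorff, and our conventions give the
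same spaces as those of~\cite{K1}.

\subsection{A Reminder on the Zig-Zag}\label{subsec:zigzag}

We write $EG=|[n]\mapsto G^{n+1}|$, with the diagonal right $G$-action. For a
right $G$-space $X$, the space $X\times_GEG=(X\times EG)/G$ is the realization
of the nerve $[n]\mapsto X\times G^n$ of the action groupoid. We call the
images of the points of $X$ its \emph{vertices}. Every path component contains
a vertex. Following~\cite{K1}, we use the ordinary realization; see
Remark~\ref{rem:fat} for the fat realization used in~\cite{GH}.

\begin{definition}
Let $M$ be a Hausdorff topological monoid which contains every $G\in\cF$ as a
closed subgroup. Let $\map(H,G)$ be the space of continuous homomorphisms, and
put
\[
  \et(H,G)=\{(\alpha,x)\in\map(H,G)\times M : hx=x\alpha(h)
  \text{ for all }h\in H\},
\]
with the action $(\alpha,x)g=(g^{-1}\alpha g,xg)$. Let
$p\colon\et(H,G)\to\map(H,G)$ be the projection. We set
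\[
  \Orb'(H,G)=\et(H,G)\times_GEG,\qquad \OM(H,G)=(M/G)^H.
\]
The map $l_{H,G}\colon\Orb'(H,G)\to\Orb(H,G)$ is $p\times_GEG$. The map
$k_{H,G}\colon\Orb'(H,G)\to\OM(H,G)$ is induced by $(\alpha,x)\mapsto xG$.
\end{definition}

Composition in $\OM$ is $(yG,xH)\mapsto xyG$. Composition in $\Orb'$ is the
realization of the functor of action groupoids given on morphisms by
\[
  (\beta,y,g)\diamond(\alpha,x,h)=(\beta\alpha,\ xy,\ \beta(h)g),
\]
and composition in $\Orb$ is obtained by omitting the middle entries. It is
checked in \cite[Section~3]{K1} that this defines topological categories and
that $l$ and $k$ are functors. The verification uses only the equation
$hx=x\alpha(h)$ and the fact that realization preserves finite products, so it
applies here. As $l$ and $k$ are the identity on objects, each is a Dwyer-Kan
equivalence if and only if it is a weak equivalence on all mapping spaces.

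\subsection{Complete Universes}

Give $\cU=\bigoplus_\kappa\R$ the standard inner product and the colimit
topology of its finite-dimensional subspaces. A compact subset of $\cU$ spans a
finite-dimensional subspace, because linearly independent subsets are closed
and discrete. We topologize $\cL$ as a subspace of $\prod_{v\in\cU}\cU$. Thus
$\cL$ is Hausdorff, and a family $(x_t)$ over a compact Hausdorff space is
continuous if and only if each $t\mapsto x_tv$ is a continuous map into a
finite-dimensional subspace. Writing $y_tv=\sum_{i=1}^n c_i(t)e_i$ shows that
$(x_ty_t)$ is continuous whenever $(x_t)$ and $(y_t)$ are, so $\cL$ is a
topological monoid. For $\kappa=\aleph_0$ it is the monoid
of~\cite{Sch,K1}.

\begin{definition}\label{def:universe}
Let $G$ be admissible.
\begin{enumerate}
\item A \emph{block representation} is an inner product space with a linear
  isometric $G$-action which is an algebraic orthogonal sum
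  $\bigoplus_{s\in S}V_s$ of finite-dimensional subspaces. Here $S$ is a
  $G$-set with open stabilizers $G_s$, we have $gV_s=V_{gs}$, and $G_s$ acts
  continuously on $V_s$. Equivalently, it is a sum of representations
  $\ind_L^GW=\bigoplus_{gL\in G/L}gW$, with $L$ open and $W$ a
  finite-dimensional orthogonal representation of $L$.
\item Let $R_G$ be the sum of one copy of each isomorphism class of
  representations $\ind_L^GW$, and let $\kappa\geq\dim R_G$. A \emph{complete
  $G$-universe} $\cU_G$ is an action of $G$ on $\cU$ which is isometrically
  isomorphic to $\bigoplus_\kappa R_G$.
\end{enumerate}
\end{definition}

Block representations restrict to block representations along continuous
homomorphisms, and every block representation of dimension at most $\kappa$
embeds into $\cU_G$. If $G$ is compact, the $\ind_L^GW$ are just the
finite-dimensional representations. If $G$ is also metrizable, there are
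countably many of them and $\kappa=\aleph_0$ is allowed. For compact Lie groups
we then recover the complete universes of~\cite{Sch}.

Principal $G$-spaces, which appear in the next statement, are introduced in
Definition~\ref{def:principal}.

\begin{prop}\label{prop:subgroups}~
\begin{enumerate}
\item A complete universe embeds an admissible group $G$ as a closed subgroup
  of $\cL$, and right multiplication makes $\cL$ a principal $G$-space.
\item A closed subgroup of $\cL$ which is a locally compact group is
  admissible.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The homomorphism $G\to\cL$ is continuous because a compact subset of $G$
meets only finitely many cosets of each $G_s$. Let $K$ be a compact open
subgroup. The summand $\ind_K^G\R$ contains a $K$-fixed unit vector $v$ with
$gv\perp v$ for $g\notin K$. By the Peter-Weyl theorem, every non-trivial
element of $K$ acts non-trivially on some $\ind_K^GW$. So $G\to\cL$ is
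injective, and $G$ acts freely on $\cL$.

For $x\in\cL$, the open neighborhood
\[
  U_x=\{y\in\cL:\|yv-xv\|<1/2\}
\]
is $K$-invariant. If $y$ and $yg$ both lie in $U_x$, then
$\|gv-v\|=\|ygv-yv\|<1$, whence $g\in K$. Thus $\cL$ is principal. It also
follows that $G\cap U_x$ lies in a single compact coset $gK$. A closed subset
of $G$ therefore meets every $U_x$ in a relatively closed set, and is closed in
$\cL$.

(ii) Let $G$ be such a subgroup, $G_0$ its identity component, and $v\in\cU$.
Choose a compact neighborhood $C$ of $1$ for which the span $V$ of $Cv$ has
minimal dimension, and a compact neighborhood $D$ of $1$ with $DD\subseteq C$.
Then $Dv$ spans $V$, so $D$ preserves $V$. The stabilizer of $V$ is therefore
open and contains $G_0$. Hence $\cU$ is the union of its finite-dimensional
$G_0$-invariant subspaces $V$. The isometries preserving all of them form a
closed subgroup of $\prod_VO(V)$, and so a compact subset of $\cL$. This subset
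contains the closed set $G_0$.
\end{proof}

\begin{convention}
Until the end of Subsection~\ref{subsec:mono}, $\cF$ is a set of admissible
groups, embedded into $M=\cL$ by complete universes, and $H,G\in\cF$. We write
$\Ogl$ for $\mathbf{O}_{\cL}$.
\end{convention}

\subsection{The Map to \texorpdfstring{$\Ogl(H,G)$}{Ogl(H,G)}}

\begin{prop}\label{prop:k}
The map $k_{H,G}$ is a weak equivalence.
\end{prop}

\begin{proof}
The Hausdorff $G$-space $\et(H,G)$ maps equivariantly to $\cL$, so it is
principal. By Corollary~\ref{cor:borel}, the map $\Orb'(H,G)\to\et(H,G)/G$ is a
weak equivalence.

Let $Y\subseteq\cL$ be the preimage of $(\cL/G)^H$. For $x\in Y$ and $h\in H$,
there is a unique $\alpha_x(h)\in G$ with $hx=x\alpha_x(h)$. Uniqueness makes
$\alpha_x$ a homomorphism, and $(x,h)\mapsto\alpha_x(h)$ is continuous by
Theorem~\ref{thm:fibration}(i). Hence the projection $\et(H,G)\to Y$ is a
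homeomorphism, and $\et(H,G)/G\to(\cL/G)^H$ is a continuous bijection.

By Theorem~\ref{thm:fibration}(ii), every singular simplex of $(\cL/G)^H$ lifts
to $\cL$, and the lift lies in $Y$. So this bijection induces an isomorphism of
singular complexes, and is a weak equivalence.
\end{proof}

\subsection{The Map to \texorpdfstring{$\Orb(H,G)$}{Orb(H,G)}}

The fibers of $p$ are handled by the standard argument for spaces of
isometries; compare \cite[Appendix~A]{Sch}.

\begin{lemma}\label{lem:fiber}
Every fiber of $p$ is non-empty and contractible.
\end{lemma}

\begin{proof}
The fiber over $\alpha$ is the space of $H$-equivariant linear isometric
embeddings $\alpha^*\cU_G\to\cU_H$. Identify the target with
$\cU_H\otimes\R^\infty$, where $\R^\infty$ has basis $e_0,e_1,\dots$. Since
$\alpha^*\cU_G$ is a block representation of dimension $\kappa$, there is such
an embedding $x_0$ with image in $\cU_H\otimes e_0$.

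Applying the Gram-Schmidt process to the vectors $(1-s)e_i+se_{i+1}$ gives a
path $\varphi_s$ of isometric self-embeddings of $\R^\infty$ from the identity
to the shift. First deform $x$ to $x'=(\id\otimes\varphi_1)x$ along this path.
The image of $x'$ is orthogonal to that of $x_0$, so
$\cos\theta\cdot x'+\sin\theta\cdot x_0$, for $0\le\theta\le\pi/2$, completes
the contraction.
\end{proof}

The difficulty is that $p$ need not be a fibration. We will determine the
families of homomorphisms over which it is one.

\begin{definition}
A continuous family $(\alpha_t)_{t\in T}$ in $\map(H,G)$ has \emph{constant
characters} if $\chi\circ\alpha_t$ is independent of $t$ for every local
character $\chi$ of $G$.
\end{definition}

We shall repeatedly use the following observation. If $T$ is connected and $S$
is a $G$-set with open stabilizers, then $\alpha_t(h)s$ is independent of $t$,
being a continuous function into a discrete set. In particular, for an open
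subgroup $L\le G$, the open subgroup $\alpha_t^{-1}(L)$ of $H$ is independent
of $t$.

\begin{lemma}\label{lem:necessary}
If $(\alpha_t,x_t)$ is a path in $\et(H,G)$, then $(\alpha_t)$ has constant
characters.
\end{lemma}

\begin{proof}
Let $\chi$ be the local character of a representation $W$ of an open subgroup
$L$, and put $H'=\alpha_t^{-1}(L)$. Outside $H'$, all $\chi\circ\alpha_t$
vanish. Regard $W\subseteq\ind_L^GW$ as an $L$-invariant subspace of $\cU_G$.
Then $x_tW$ is an $H'$-invariant subspace of $\cU_H$ with character
$\chi\circ\alpha_t|_{H'}$.

For $s$ close to $t$, the operator norm of $(x_s-x_t)|_W$ is less than $1$. The
orthogonal projection $x_sW\to x_tW$ is then injective, hence bijective. It is
$H'$-equivariant because $H'$ acts by isometries. So $\chi\circ\alpha_t$ is
locally constant in $t$, and thus constant.
\end{proof}

\begin{prop}\label{prop:sufficient}
Let $T$ be a closed disk with center $0$, and let $(\alpha_t)_{t\in T}$ have
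constant characters. Then the pullback of $p$ to $T$ is homeomorphic over $T$
to $T\times p^{-1}(\alpha_0)$.
\end{prop}

\begin{proof}
Choose a block decomposition $\cU_G=\bigoplus_{s\in S}V_s$. The formula
$hs=\alpha_t(h)s$ defines an $H$-action on $S$ that does not depend on $t$.

Fix a representative $s$ of an $H$-orbit, with stabilizer $H_s$. The
homomorphisms $\alpha_t$ give a continuous family
$\rho_t\colon H_s\to O(V_s)$, all with the same character. Finite-dimensional
semisimple real representations of any group are determined by their
characters. By polar decomposition, isomorphic orthogonal representations are
isometrically isomorphic. Hence every $\rho_t$ lies in the conjugation orbit of
$\rho_0$.

Let $C\le O(V_s)$ be the centralizer of $\rho_0$. The orbit map
$C\backslash O(V_s)\to\map(H_s,O(V_s))$ is a continuous injection from a
compact space to a Hausdorff space, so it is an embedding. As
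$O(V_s)\to C\backslash O(V_s)$ is a fiber bundle and $T$ is a disk, there is a
continuous family $u_{s,t}\in O(V_s)$ with
\begin{equation}\label{eq:intertwine}
  \rho_0(h)\,u_{s,t}=u_{s,t}\,\rho_t(h)\qquad\text{for all }h\in H_s.
\end{equation}

Having made this choice for every orbit, define $u_t$ on the block $V_{hs}$ by
\[
  u_t|_{V_{hs}}=\alpha_0(h)\,u_{s,t}\,\alpha_t(h)^{-1}.
\]
By~\eqref{eq:intertwine}, this depends only on the coset $hH_s$. On each block,
$u_t$ is an orthogonal automorphism depending continuously on $t$. So $(u_t)$
and $(u_t^{-1})$ are continuous families in $\cL$. By construction,
$\alpha_0(h)u_t=u_t\alpha_t(h)$ for all $h\in H$. Therefore $(\alpha_0,x)$ lies
in $\et(H,G)$ if and only if $(\alpha_t,xu_t)$ does, and
$(t,x)\mapsto(t,xu_t)$ is the required homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The first assertion is Proposition~\ref{prop:k}. By
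Corollary~\ref{cor:borel}(iii), $l_{H,G}$ is a weak equivalence if and only if
$p$ is.

Suppose that all paths in $\map(H,G)$ have constant characters. Then so do all
families over disks. By Proposition~\ref{prop:sufficient} and
Lemma~\ref{lem:fiber}, $p$ has the right lifting property for
$\partial D^n\to D^n$, $n\ge0$. So $p$ is an acyclic Serre fibration.

Conversely, suppose that $p$ is a weak equivalence, and let $\alpha,\beta$ lie
in the same path component. They have preimages by Lemma~\ref{lem:fiber}, and
these are joined by a path because $\pi_0(p)$ is injective.
Lemma~\ref{lem:necessary} gives $\chi\circ\alpha=\chi\circ\beta$ for all local
characters $\chi$.
\end{proof}

\section{The Range of the Dwyer-Kan Equivalence}\label{sec:range}

\subsection{Periodic Groups and Totally Disconnected Groups}

\begin{prop}\label{prop:positive}
If $H$ is periodic or $G$ is totally disconnected, then $p$ is an acyclic Serre
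fibration and $l_{H,G}$ is a weak equivalence.
\end{prop}

\begin{proof}
By the preceding proof, it suffices to show that every path $(\alpha_t)$ has
constant characters. If $G$ is totally disconnected, the path itself is
constant.

Let $H$ be periodic, let $\chi$ be a local character coming from an open
subgroup $L\le G$, and let $h\in H$. If $h\notin H'=\alpha_t^{-1}(L)$, then
$\chi(\alpha_t(h))=0$ for all $t$. Otherwise the compact group
$C=\overline{\langle h\rangle}$ lies in the closed subgroup $H'$, and each
$\chi\circ\alpha_t|_C$ is the character of a representation of $C$. The
multiplicity
\[
  \int_C\chi(\alpha_t(c))\,\overline{\psi(c)}\,dc
\]
of an irreducible complex character $\psi$ is an integer depending continuously
on $t$. All multiplicities are thus constant, and so is $\chi(\alpha_t(h))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Compact groups are admissible and periodic, so Propositions~\ref{prop:k}
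and~\ref{prop:positive} apply. The claim about $\kappa$ was noted after
Definition~\ref{def:universe}.
\end{proof}

\subsection{The Remaining Families}

The basic example is $H=\Z$ and $G=U(1)$. The space $\Orb(\Z,U(1))$ is path
connected. By Lemma~\ref{lem:necessary}, the real part of $\alpha(1)$ is
constant along paths in $\et(\Z,U(1))$, so $\Ogl(\Z,U(1))$ has uncountably many
path components. To exclude all equivalences of presheaf categories, we must
express this phenomenon without reference to particular objects. We need two
lemmas.

\begin{lemma}\label{lem:path}
If $G$ is not totally disconnected, there are a local character $\chi$ and an
element $a$ in the path component of $1$ with $\chi(a)\ne\chi(1)$.
\end{lemma}

\begin{proof}
A compact open subgroup $K$ contains the non-trivial identity component of $G$.
Choose a representation $\rho\colon K\to O(n)$ which is non-trivial on this
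component. In the Lie group $\rho(K)\cong K/\ker\rho$, there is then a path
from $1$ to some $b\neq1$. By Theorem~\ref{thm:fibration}, it lifts to a path
in $K$ from $1$ to an element $a$. The trace of $\rho(a)=b$ is less than $n$.
\end{proof}

The next lemma is a special case of a theorem of Dudley~\cite{Du}.

\begin{lemma}\label{lem:dudley}
Every abstract homomorphism $\varepsilon\colon H\to\Z$ is continuous.
\end{lemma}

\begin{proof}
We show that $\varepsilon$ vanishes on a compact open subgroup $K$. Let
$g\in K$ and $C=\overline{\langle g\rangle}$. Given a $2$-adic integer $z$,
choose integers $z_n\equiv z\pmod{2^n}$. The compact sets
$\{g^{z_n}c^{2^n}:c\in C\}$ decrease with $n$, so they have a common element
$d$. Then $\varepsilon(d)\equiv z_n\varepsilon(g)\pmod{2^n}$ for all $n$, which
means $z\varepsilon(g)=\varepsilon(d)\in\Z$. As there are uncountably many $z$,
we must have $\varepsilon(g)=0$.
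\end{proof}

Write $\cP(\mathcal C)$ for the $\infty$-category of presheaves of spaces on a
topological category $\mathcal C$. Call an object \emph{tiny} if the functor it
corepresents preserves all small colimits. The tiny objects are exactly the
retracts of representable presheaves \cite[Proposition~5.1.6.8]{Lu}.

\begin{thm}\label{thm:negative}
Suppose that $\cF$ contains the trivial group, the group $\Z$, and a group that
is not totally disconnected. Then $\cP(\Orb)$ and $\cP(\Ogl)$ are not
equivalent.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:k}, we may replace $\Ogl$ by $\Orb'$. By
Proposition~\ref{prop:positive}, the maps $l_{H,1}$ and $l_{1,G}$ are weak
equivalences. So in both presheaf categories, the trivial group represents the
terminal object $*$, and the space of maps from $*$ to the object represented
by $G$ is $BG=EG/G$.

The map $EG\to BG$ is a Serre fibration with fiber $G$ and contractible total
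space (Lemma~\ref{lem:EG} and Theorem~\ref{thm:fibration}). Hence sending $g$
to the loop formed by the $1$-simplex $g$ gives an isomorphism
$\pi_0G\cong\pi_1BG$. A vertex $\alpha$ of $\Orb(H,G)$ induces $B\alpha$, and
so $\pi_0\alpha$ on fundamental groups. Since $l$ is a functor, the same holds
for a vertex $(\alpha,x)$ of $\Orb'(H,G)$.

For a tiny object $X$, the space of maps $*\to X$ is a homotopy retract of some
$BG$, hence connected. Let $\pi(X)$ be its fundamental group, which is
functorial up to conjugation. The following property is invariant under
equivalences.
\begin{itemize}
\item[(P)] There is a tiny object $Z$ with $\pi(Z)\cong\Z$ such that every
  morphism from $Z$ to a tiny object which is trivial on $\pi$ factors through
  $*$ up to homotopy.
\end{itemize}

The category $\cP(\Orb)$ satisfies (P), with $Z$ represented by $\Z$. Indeed,
the condition on the target passes to retracts, so it suffices to consider a
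vertex $\alpha\colon\Z\to G$. If $\pi_0\alpha$ is trivial, then $\alpha(1)$ is
joined to $1$ by a path. So $\alpha$ is joined to the trivial homomorphism,
which factors through the trivial group.

Now suppose that $Z$ witnesses (P) in $\cP(\Orb')$. Choose $H\in\cF$ and
morphisms $i\colon Z\to H$ and $r\colon H\to Z$ with $ri\simeq\id$. The
composite
\[
  \varepsilon\colon H\to\pi_0H\cong\pi(H)\xrightarrow{\pi(r)}\pi(Z)\cong\Z
\]
is surjective, and it is continuous by Lemma~\ref{lem:dudley}. Represent $ir$
by a vertex $(e,y)$ of $\Orb'(H,H)$. Since $r\circ ir\simeq r$ and $\Z$ is
abelian, we have $\varepsilon e=\varepsilon$.

Take $G\in\cF$, $\chi$ and $a$ as in Lemma~\ref{lem:path}, and define
$\alpha\colon H\to G$ by $\alpha(h)=a^{\varepsilon(h)}$. By
Lemma~\ref{lem:fiber}, there is a vertex $f=(\alpha,x)$ of $\Orb'(H,G)$. As
$\pi_0\alpha$ is trivial, (P) implies that $fi$ factors through $*$, and hence
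so does $fir$. The latter is represented by the vertex
$(\alpha e,yx)=(\alpha,yx)$. This vertex is therefore joined by a path to a
vertex $(c,x')$, where $c$ is the trivial homomorphism.

Lift this path along the Serre fibration $\et(H,G)\times EG\to\Orb'(H,G)$. We
obtain a path in $\et(H,G)$ from $(\alpha,yx)$ to $(c,x'g)$ for some $g\in G$.
By Lemma~\ref{lem:necessary}, $\chi(a^{\varepsilon(h)})=\chi(1)$ for all
$h\in H$. For $\varepsilon(h)=1$, this contradicts the choice of $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Propositions~\ref{prop:k} and~\ref{prop:positive} show that (iii) implies (i).
Dwyer-Kan equivalences induce equivalences of presheaf $\infty$-categories, so
(i) implies (ii).

If (iii) fails, some group in $\cF$ is not totally disconnected, and some group
in $\cF$ has an element $h$ for which $\overline{\langle h\rangle}$ is not
compact. By Weil's lemma \cite[Theorem~9.1]{HR}, a locally compact group with a
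dense cyclic subgroup is compact or isomorphic to the discrete group $\Z$. Thus
$\cF$ contains copies of $\Z$ and of the trivial group, and (ii) fails by
Theorem~\ref{thm:negative}.
\end{proof}

\section{Generalizations}\label{sec:general}

\subsection{Monomorphism Variants}\label{subsec:mono}

Let $S(H,G)\subseteq\map(H,G)$ be conjugation-invariant subspaces which contain
the identities and are closed under composition, for example the closed
embeddings. Replacing $\map(H,G)$ by $S(H,G)$, the space $\et(H,G)$ by
$p^{-1}S(H,G)$, and $\Ogl(H,G)$ by the image of $p^{-1}S(H,G)$, we obtain
subcategories of the three categories in~\eqref{eq:zigzag}.

\begin{cor}
If all groups in $\cF$ are periodic or all are totally disconnected, then $l$
and $k$ restrict to Dwyer-Kan equivalences between these subcategories.
\end{cor}

\begin{proof}
Acyclic Serre fibrations are stable under pullback, so the claim for $l$
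follows from Proposition~\ref{prop:positive} and
Corollary~\ref{cor:borel}(iii). The proof of Proposition~\ref{prop:k} applies
to any $G$-invariant subspace of $\et(H,G)$ and its image.
\end{proof}

\subsection{Arbitrary Topological Groups}

Let $\cF$ now be any set of Hausdorff topological groups, with their compactly
generated topologies. The following construction is suggested by the models for
universal equivariant bundles in~\cite{MS,GMM}.

\begin{definition}
Let $\Omega=\prod_{G\in\cF}EG$, with base point $\omega_0=(1)_{G\in\cF}$. Let
$M$ be the monoid of all continuous self-maps of $\Omega$, written on the
right, so that $\omega(xy)=(\omega x)y$. Each $G\in\cF$ maps to $M$ through its
action on the factor $EG$. Define a $G$-map $e_G\colon M\to EG$ by
$e_G(x)=(\omega_0x)_G$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We use Lemma~\ref{lem:EG} throughout. The monoid $M$ is Hausdorff. The
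composite $G\to M\to EG$ is the closed embedding of the vertices, so $G\to M$
is a closed embedding.

Let $Y\subseteq M$ be the preimage of $(M/G)^H$. Using the group structure of
$EG$, put $d(x,h)=e_G(x)^{-1}e_G(hx)$. If $hx=xg$ with $g\in G$, then
$g=d(x,h)$. Hence
\[
  Y=\{x: d(x,h)\in G\text{ and }hx=x\,d(x,h)\text{ for all }h\in H\}
\]
is closed, and $x\mapsto(d(x,-),x)$ is a homeomorphism $Y\to\et(H,G)$. Quotient
maps restrict to quotient maps on closed saturated subsets, so
$\et(H,G)/G\cong\OM(H,G)$. It remains to show that both maps in
\[
  \map(H,G)\times EG\xleftarrow{\ p\times\id\ }\et(H,G)\times EG
  \longrightarrow\et(H,G)
\]
are $G$-homotopy equivalences.

Any two $G$-maps into $EG$ are $G$-homotopic. Therefore
$j(\alpha,x)=(\alpha,x,e_G(x))$ is a $G$-homotopy inverse of the right-hand
map. For the left-hand map, it then suffices to treat
$\varphi=(p\times\id)\circ j$.

Define $\psi(\alpha,\gamma)=(\alpha,x)$, where $\omega x$ has $G$-th coordinate
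$\gamma\cdot E\alpha(\omega_H)$ and all other coordinates $1$. Replacing
$\omega$ by $\omega h$ multiplies this coordinate on the right by $\alpha(h)$.
Replacing $(\alpha,\gamma)$ by $(g^{-1}\alpha g,\gamma g)$ multiplies it on the
right by $g$. So $\psi$ is a $G$-map into $\et(H,G)$, and $\varphi\psi=\id$.

Finally, the homotopies of Lemma~\ref{lem:EG}(ii) combine to a homotopy
$\sigma_s$ between the projections $\Omega\times\Omega\to\Omega$ which is
equivariant for every group in $\cF$. If $(\alpha,x)$ and $(\alpha,x')$ lie in
$\et(H,G)$, then so does
\[
  \bigl(\alpha,\ \omega\mapsto\sigma_s(\omega x,\omega x')\bigr),
\]
and this formula is continuous and $G$-equivariant. Taking
$(\alpha,x')=\psi\varphi(\alpha,x)$ gives a $G$-homotopy from the identity to
$\psi\varphi$.
\end{proof}

\appendix

\section{Point-Set Topology}

\subsection{Principal \texorpdfstring{$G$}{G}-Spaces and the Bar Construction}

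\begin{definition}\label{def:principal}
Let $G$ be admissible. A Hausdorff space with a free right $G$-action is
\emph{principal} if there is a compact open subgroup $K$ such that every orbit
meets an open set $U$ with $UK=U$ and $Ug\cap U=\emptyset$ for all $g\notin K$.
\end{definition}

No local triviality is required. If $G$ is compact, every free Hausdorff
$G$-space is principal, with $K=G$. A Hausdorff $G$-space which maps
equivariantly to a principal one is principal.

The space $EG$ is the realization of a simplicial group, and hence a group. We
use its classical description by step functions, which goes back to McCord and
Segal. The point $[g_0,\dots,g_n;t_0,\dots,t_n]$ corresponds to the function
$[0,1)\to G$ with values $g_0,\dots,g_n$ on consecutive half-open intervals of
lengths $t_0,\dots,t_n$. This is a bijection, since each point has a unique
representative with all $t_i>0$ and $g_i\neq g_{i+1}$.

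\begin{lemma}\label{lem:EG}
Let $G$ be a Hausdorff topological group, with its compactly generated
topology.
\begin{enumerate}
\item The space $EG$ is Hausdorff, and the inclusion of the vertices
  $G\to EG$ is a closed embedding.
\item The two projections $EG\times EG\to EG$ are $G$-homotopic. In
  particular, $EG$ is contractible.
\item If $G$ is admissible, then $EG$ is principal.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For continuous $f\colon G\to\R$ and $0\le a<b\le1$, the function
$\gamma\mapsto\int_a^bf(\gamma(u))\,du$ is continuous on each
$G^{n+1}\times\Delta^n$, and hence on $EG$. Continuous real functions separate
the points of $G$, so these integrals separate the points of $EG$.

If $C\subseteq G$ is closed, the preimage of its image in
$G^{n+1}\times\Delta^n$ is the union, over the non-empty subsets
$F\subseteq\{0,\dots,n\}$, of the closed sets
\[
  \{(g,t): t_i=0\text{ for }i\notin F,\ \ g_i=g_j\in C\text{ for }i,j\in F\}.
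\]
So $C$ is closed in $EG$.

(ii) The space $EG$ is the realization of the nerve of the category with object
space $G$ and exactly one morphism between any two objects. The unique natural
transformation between the two projections is continuous and equivariant, and
it realizes to the homotopy.

(iii) The action is free. Let $K$ be a compact open subgroup, and let $U_{a,b}$
be the set of $\gamma$ with $\int_a^b1_K(\gamma(u))\,du>(b-a)/2$. This set is
open and $K$-invariant. It is disjoint from $U_{a,b}\,g$ for $g\notin K$,
because $K\cap Kg=\emptyset$. Every orbit contains a function which equals $1$
on some interval, and so meets some $U_{a,b}$.
\end{proof}

\subsection{Homotopy Quotients of Principal \texorpdfstring{$G$}{G}-Spaces}

We use two classical facts. If a compact group acts on a Hausdorff space, then
the orbit space is Hausdorff and the orbit map is proper
\cite[Theorem~I.3.1]{Br}. If a compact Lie group acts freely on a compact
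Hausdorff space, then the orbit map is a fiber bundle, by Gleason's theorem
\cite[Theorem~II.5.8]{Br}.

In the following proof, the reduction to a compact subspace is taken from
\cite[Subsection~A.4]{K1}. The use of Zorn's lemma follows the argument of
Madison and Mostert for coset spaces; see Kramer and Murat García~\cite{KM} for
this argument and for earlier work of Skljarenko.

\begin{thm}\label{thm:fibration}
Let $G$ be admissible and $X$ a principal $G$-space.
\begin{enumerate}
\item The map $X\times_{X/G}X\to G$, $(x,xg)\mapsto g$, is continuous. In
  particular, each orbit map $G\to xG$ is a homeomorphism.
\item The quotient map $q\colon X\to X/G$ is a Serre fibration.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $(x_t,y_t)$ be a continuous family over a compact Hausdorff space, with
$y_t=x_tg_t$. Near a given parameter, we have $x_t\in Ug$ and $y_t\in Ug'$ for
some $U$ as in Definition~\ref{def:principal} and fixed $g,g'\in G$. Then $g_t$
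lies in the compact set $g^{-1}Kg'$. The graph of $t\mapsto g_t$ is closed
because $X$ is Hausdorff. A function with closed graph and compact target is
continuous.

(ii) Assume first that $G$ is compact. Let $B=D^n\times[0,1]$ and
$A=D^n\times\{0\}$, and consider a map $f\colon B\to X/G$ with a lift over $A$.
Replacing $X$ by $q^{-1}(f(B))$, we may assume that $X$ is compact Hausdorff.

Consider pairs $(N,f_N)$, where $N$ is a closed normal subgroup of $G$ and
$f_N\colon B\to X/N$ is a lift of $f$ compatible with the given lift over $A$.
One such pair is $(G,f)$. Put $(N,f_N)\le(N',f_{N'})$ if $N'\subseteq N$ and
$f_{N'}$ lifts $f_N$. For a chain $(N_i,f_{N_i})$, let $N=\bigcap N_i$. The map
$X/N\to\lim X/N_i$ is injective by freeness and surjective by compactness of
the orbits. As a continuous bijection of compact Hausdorff spaces, it is a
homeomorphism. So the chain has an upper bound, and there is a maximal pair
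$(N,f_N)$.

If $N\ne1$, the Peter-Weyl theorem provides a finite-dimensional representation
$\rho$ of $G$ which is non-trivial on $N$. Let $N'=N\cap\ker\rho$. The compact
Lie group $N/N'$ acts freely on $X/N'$, so $X/N'\to X/N$ is a fiber bundle. We
can therefore lift $f_N$ to $X/N'$, compatibly with the lift over $A$. This
contradicts maximality. Hence $N=1$, and $f_N$ solves the lifting problem.

For general $G$, the open sets $q(U)$, with $U$ as in
Definition~\ref{def:principal}, cover $X/G$. Since $q$ is open,
$U/K\to q(U)$ is a homeomorphism. The preimage of $q(U)$ is the disjoint union
of the open sets $Ug$, for $Kg\in K\backslash G$. Each map $Ug\to q(U)$ is
isomorphic to $U\to U/K$, which is a Serre fibration by the compact case. So
$q$ is a Serre fibration over every $q(U)$, and this property is local on the
base.
\end{proof}

\begin{cor}\label{cor:borel}
Let $G$ be admissible.
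\begin{enumerate}
\item A $G$-map $f$ between principal $G$-spaces is a weak equivalence if and
  only if $f/G$ is.
\item If $X$ is principal, then $X\times_GEG\to X/G$ is a weak equivalence.
  This applies to every free action of a compact group on a Hausdorff space.
\item A $G$-map $f$ between Hausdorff $G$-spaces is a weak equivalence if and
  only if $f\times_GEG$ is.
\end{enumerate}
\end{cor}

\begin{proof}
In (i), the two quotient maps are surjective Serre fibrations, and $f$
restricts to homeomorphisms between their fibers. So the square they form is
homotopy cartesian, and $f$ and $f/G$ have the same homotopy fibers up to weak
equivalence. For (ii) and (iii), note that $X\times EG$ is principal for every
Hausdorff $G$-space $X$. Apply (i) to the projection $X\times EG\to X$ and to
$f\times EG$, respectively.
\end{proof}

\begin{rem}\label{rem:fat}
The fat realization $E'G$ of $[n]\mapsto G^{n+1}$ is contractible. It injects
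continuously into the product of $EG$ with the fat realization of a point,
which is a CW complex. So $E'G$ is Hausdorff, and it is principal if $G$ is
admissible. In that case, Corollary~\ref{cor:borel}(i) shows that
$\map(H,G)\times_GE'G\to\Orb(H,G)$ is a weak equivalence. Thus our mapping
spaces agree with those of~\cite{GH}, although $G$ need not be well-pointed.
For well-pointed groups, the same follows from \cite[Proposition~A.1]{Se}. For
other groups, Theorem~\ref{thm:D} is asserted only for the ordinary
realization.
\end{rem}

\subsection{The Hausdorff Hypothesis}

\begin{prop}\label{prop:counter}
There is a compactly generated weak Hausdorff space $X$ with a free action of
$G=\Z/2$ such that $X/G\cong[0,1]$, while $X\times_GEG$ is not path connected.
\end{prop}

\begin{proof}
As a set, let $X=[0,1]\times\{\pm1\}$, with $G$ changing the sign. Let
$X_+=(0,1]\times\{\pm1\}$ carry its usual topology, and let
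$A=\{1/n:n\geq1\}$. Partition $X_+$ into the two sets
\[
  N_\epsilon=\bigl(((0,1]\setminus A)\times\{\epsilon\}\bigr)\cup
  \bigl(A\times\{-\epsilon\}\bigr),\qquad\epsilon=\pm1.
\]
Declare $O\subseteq X$ open if $O\cap X_+$ is open and if, whenever
$(0,\epsilon)\in O$, the set $O$ contains all points of $N_\epsilon$ with
sufficiently small first coordinate. This is the quotient topology from the
metrizable space
\[
  \bigl((0,1]\sqcup([0,1]\setminus A)\sqcup(A\cup\{0\})\bigr)\times\{\pm1\},
\]
where the sign is reversed over $A$ in the third summand. So $X$ is a
$k$-space. The action is continuous and free, and the first coordinate
identifies $X/G$ with $[0,1]$.

We claim that every quasi-compact subset $C\subseteq X$ is closed, so that $X$
is weak Hausdorff. The part of $C$ over $[\delta,1]$ is compact for all
$\delta>0$, so $C\cap X_+$ is closed in $X_+$. If $C$ is not closed, there are
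thus a point $(0,\epsilon)\notin C$ and a sequence in $C\cap N_\epsilon$ whose
first coordinates strictly decrease to $0$. For any set $S$ of terms of this
sequence, $S\cup\{(0,\epsilon)\}$ is closed in $X$. So the sequence is an
infinite closed discrete subset of $C$, which is impossible.

Suppose that a path joins $(0,1)$ or $(0,-1)$ to a point of $X_+$. After
discarding an initial segment, we may assume that only its starting point lies
outside $X_+$. Its image then contains all points $(t,\eta)$ with $0<t<\delta$,
for some $\delta>0$ and some sign $\eta$. Both points over $0$ lie in the
closure of this set. The image is closed and contains only one of them, a
contradiction.

Finally, $X\times EG\to X\times_GEG$ is a double covering, so paths lift. Hence
no path in $X\times_GEG$ joins a point over $0$ to a point over $1$.
\end{proof}

\end{document}
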